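\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\Khtop}{\mathrm{Kh}^{\mathrm{top}}}
\newcommand{\Khbot}{\mathrm{Kh}^{\mathrm{bot}}}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Twisting thin links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K18}
\keywords{Khovanov homology, quasi-alternating link, Montesinos link, arborescent link}

\begin{abstract}
\noindent
We classify the Montesinos links whose Khovanov homology with $\mathbb Z/2$ coefficients is thin. The answer is a Euclidean algorithm on the slopes of the tangles, and the quasi-alternating links are those that it accepts before taking a step. The proof rests on a twisting theorem: for a sum of alternating tangles with one negative summand, adding a full twist to every summand leaves one diagonal of Khovanov homology unchanged. We extend the classification to all arborescent links, and we show that thin links which are not quasi-alternating fill an open set of slopes.
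\end{abstract}
\maketitle

\section{Introduction}
Quasi-alternating links have thin Khovanov homology \cite{MO}, and the branched double cover of a thin link is an L--space \cite{OS}. For Montesinos links, the strongest and the weakest of these three conditions are understood. The L--spaces were classified by Lisca and Stipsicz \cite{LS}. The quasi-alternating links were classified by Issa \cite{Issa}, following \cite{CK, Greene, CO, QCQ}.

Less is known about thinness itself. Champanerkar and Kofman \cite{CK} decided it for most pretzel links, by showing that they are either quasi-alternating or adequate. Manion \cite{Manion} computed the homology of all $3$--strand pretzel links. Thin links that are not quasi-alternating were found by Greene \cite{Greene} and by Greene and Watson \cite{GW}. To our knowledge, the thin Montesinos links have not been classified, even for three tangles.

Throughout, $\Kh(L)$ is the reduced Khovanov homology of $L$ over $\F=\mathbb Z/2$, and $L$ is \emph{thin} if $\Kh(L)$ is supported in a single $\delta$--grading. The unreduced homology is two copies of $\Kh(L)$ on adjacent diagonals \cite{Sh}, so thin links are those of unreduced thickness $2$. For $t=(t_1,\ldots,t_n)\in\Q^n$, let $M(t)$ be the Montesinos link obtained by closing the sum of the rational tangles of slopes $t_i$. We write
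$$e=\lfloor t_1\rfloor+\cdots+\lfloor t_n\rfloor,\qquad f_i=t_i-\lfloor t_i\rfloor .$$

\begin{definition}\label{Pdef}
A tuple $t$ belongs to $\cP$ if one of the following holds:
\begin{enumerate}
\item $e\geq 0$ and $t_1+\cdots+t_n\neq 0$;
\item $e=-1$ and $f_i+f_j>1$ for some $i\neq j$;
\item $e=-1$, there is a $k$ with $f_k>\frac12$ and $f_k+f_i\leq 1$ for all $i\neq k$, and $t^\flat\in\cP$, where
$$t^\flat_k=\frac{f_k-1}{2f_k-1},\qquad t^\flat_i=\frac{f_i}{1-2f_i}\quad(i\neq k).$$
\end{enumerate}
\end{definition}

Passing from $t$ to $t^\flat$ lowers the sum of the denominators, so the recursion stops.

\begin{theorem}\label{montesinos}
The link $M(t)$ is thin if and only if $t\in\cP$ or $-t\in\cP$. Otherwise, its unreduced Khovanov homology has thickness exactly $3$.
\end{theorem}

Conditions (1) and (2) are Issa's conditions for $M(t)$ to be quasi-alternating. Thus, the difference between thin and quasi-alternating is exactly the recursion in (3). It comes from a twisting theorem for sums of arbitrary alternating tangles (Theorem \ref{twist}), which we prove by writing one diagonal of $\Kh$ as the solution space of a linear system. For $3$--strand pretzel links, this invariance can be seen in Manion's formulas.

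In Section \ref{sums}, we combine the twisting theorem with the gluing theorem of Kotelskiy, Watson and Zibrowius \cite{KWZ}. This gives a criterion for sums of arbitrary tangles (Theorem \ref{sumtheorem}), and a recursive classification of thin arborescent links (Corollary \ref{arborescent}). It is the analogue for Khovanov homology of S.~Rasmussen's classification of graph manifold L--spaces \cite{Ras}.

In Section \ref{nonqa}, we show that for every $n\geq 3$, there is an open set of tuples for which $M(t)$ is thin but not quasi-alternating.

Finally, a link that is thin over $\F$ is thin over $\Q$, and by \cite{Dowlin} such a knot has thin knot Floer homology over $\Q$. We do not prove the converse statements, and our argument uses characteristic $2$.

\begin{question}
Does Definition \ref{Pdef} also decide which Montesinos links are thin for rational Khovanov homology, or for knot Floer homology?
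\end{question}

\section{Twisting thin links}
A \emph{network} is a signed graph $G$ in a disk, with two \emph{terminal} vertices $a,b$ on the boundary, such that every vertex is joined by a path to a terminal. It is the Tait graph of a $2$--tangle. We call $G$ \emph{positive} or \emph{negative} if all of its edges have that sign, so that the tangle is alternating. Let $p(G)$ be the number of spanning trees of $G$. Let $q(G)$ be the number of spanning forests with two components, one containing each terminal. The \emph{slope} of $G$ is $\pm p(G)/q(G)$, according to its sign.

Let $G'$ be obtained by attaching at $b$ one more edge of the same sign, whose free end becomes the new terminal. So $G''$ is $G$ with a full twist added, and this changes a slope $r$ to $r/(1+2|r|)$.

Now let $G_0$ be a connected negative network, and let $G_1,\ldots,G_n$ be positive networks, with slopes $r_i$. Let $L=L(G_0,\ldots,G_n)$ be the closure of the sum of their tangles. Its Tait graph is obtained by placing the $G_i$ side by side and identifying their terminals. We will see that $\Kh(L)$ lies in two adjacent $\delta$--gradings. We write $\Khtop(L)$ for the upper group and $\Khbot(L)$ for the lower one. They satisfy
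\begin{equation}\label{euler}
\dim\Khbot(L)-\dim\Khtop(L)=D(L):=q(G_0)\cdots q(G_n)\,(r_0+\cdots+r_n).
\end{equation}

\begin{theorem}\label{twist}
If $L=L(G_0,\ldots,G_n)$ and $L''=L(G_0'',\ldots,G_n'')$, then
$$\Khtop(L'')\cong\Khtop(L).$$
In particular, if $L$ is thin and $D(L)\geq0$, then $L''$ is thin.
\end{theorem}

We first fix notation for the Khovanov complex. A \emph{state} is a set $A$ of edges of the Tait graph. Its smoothing is the boundary of a neighborhood of the spanning subgraph with edges $A$. Let $h(A)$ be the number of positive edges in $A$ minus the number of negative edges in $A$. We choose signs so that the differential raises $h$ by one, and we say that the smoothing sits at \emph{level} $-h(A)/2$.

To $k$ circles, the reduced complex assigns the subalgebra $\Lambda$ of
$$\F[X_1,\ldots,X_k]/(X_1^2,\ldots,X_k^2)$$
generated by the sums $X_i+X_j$. Setting the variable of a marked circle to zero identifies $\Lambda$ with the usual reduced space. A merge identifies two variables, and a split multiplies by the sum of the two new ones. Up to an overall shift, an element of degree $j$ in $\Lambda$ has
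\begin{equation}\label{delta}
\delta=\text{level}+\frac{k-1}{2}-j .
\end{equation}
The differential lowers $\delta$ by one.

For tangles, we use Bar-Natan's complexes of cobordisms \cite{BN}, with the relations of this theory \cite{BN2}. In particular, a handle is zero. Let $\circ$ be the crossingless tangle that separates the terminals, and let $\bullet$ be the one that joins them. Apart from identity maps, the only non-zero undotted cobordisms among them are the saddles $S$ and the tubes $x\colon\circ\to\circ$ and $y\colon\bullet\to\bullet$. A tube acts as the sum of the variables on its two arcs. Saddles have $\delta$--degree $-\frac12$, and tubes have $\delta$--degree $-1$.

The next lemma is the spanning tree model of \cite{CKtrees, Wehrli}. For alternating tangles, see also \cite{BB}.

\begin{lemma}\label{trees}
The complex of a network is homotopy equivalent to a complex of undotted cobordisms with one object for each state $A$ that has no closed circle. This object is the smoothing of $A$, at level $-h(A)/2$. The same holds for a connected link diagram and its states with one circle.
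\end{lemma}
\begin{proof}
Suppose that at some crossing, neither smoothing splits off a closed component of the projection. The complex is then a mapping cone, and we use induction on the number of crossings. If there is no such crossing, the diagram is reduced to a crossingless one by removing kinks. It has one state without closed circles, and the equivalences for the first Reidemeister move leave one object, at the level of that state. For a link, cut the diagram open at a point.
\end{proof}

A spanning tree for $L(G_0,\ldots,G_n)$ restricts to a spanning tree in exactly one $G_i$, and to separating forests in the others. The value of $h$ is the same for all trees with $i>0$, and it is smaller by $2$ when $i=0$. This proves that $\Kh(L)$ lies in two adjacent gradings, and counting the trees gives \eqref{euler}.

A \emph{positive model} is a complex of the form
$$(V\otimes\circ)\ \oplus\ (W\otimes\bullet),\qquad d=u\otimes x+s\otimes S+z\otimes y,$$
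where $u\colon V\to V$, $s\colon V\to W$ and $z\colon W\to W$ are linear maps of finite-dimensional spaces. We require that $V$ lie at one level and $W$ at a level lower by $\frac12$. A \emph{negative model} is defined in the same way, except that $W$ is higher by $\frac12$ and $s\colon W\to V$. The maps $u$ and $z$ are nilpotent, since they raise the homological degree.

Any complex of undotted cobordisms with its objects at such levels is a model, because no other entries of the differential have the right degree. By Lemma \ref{trees}, every positive or negative network therefore has a model of the same sign, with $\dim V=q(G)$ and $\dim W=p(G)$. The tangle $\bullet$ has a model of either sign, with $V=0$ and $W=\F$.

\begin{lemma}\label{series}
Suppose a tangle has a model $(V,W,u,s,z)$. After an edge of the same sign is attached at $b$, it has a model with $V'=V\oplus W$, $W'=W$, $z'=z$, and
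\begin{align*}
u'(v,w)&=(uv,\,sv), & s'(v,w)&=w &&\text{in the positive case,}\\
u'(v,w)&=(uv+sw,\,0), & s'(w)&=(0,w) &&\text{in the negative case.}
\end{align*}
\end{lemma}
\begin{proof}
The negative case is dual to the positive one. In the positive case, rename the old terminal $c$ and call the new one $b$. The new complex has summands $V^0,W^0$, where the edge $cb$ is absent, and $V^1,W^1$, where it is present. The smoothing for $V^0$ is $\circ$ together with a circle around $c$. The smoothings for $W^0$ and $V^1$ are $\circ$, and that for $W^1$ is $\bullet$.

Deloop the circle, using the basis $1,\ X_c+X_b$. Merging $c$ with $b$ kills $X_c+X_b$, so
$$V^0(X_c+X_b)\oplus W^0\oplus W^1$$
is a subcomplex. The quotient is the cone of the identity map $V^0\cdot1\to V^1$, which is contractible.

It remains to read off the differential of the subcomplex. Since
$$(X_a+X_c)(X_c+X_b)=(X_a+X_b)(X_c+X_b),$$
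the first summand maps to itself by $u\otimes x$. Merging $c$ with $a$ sends $X_c+X_b$ to $x$, so it maps to $W^0$ by $s\otimes x$. On $W^0$, the two arcs of the old $\bullet$ lie on one arc, so $y$ acts by zero, and $W^0$ maps to $W^1$ by $1\otimes S$. Finally, $W^1$ maps to itself by $z\otimes y$.
\end{proof}

Let $\cM$ be a list of models $(V_i,W_i,u_i,s_i,z_i)$ for $0\leq i\leq n$, negative for $i=0$ and positive otherwise. Let $\cM'$ be the list obtained by applying Lemma \ref{series} to each of them. For $B\subset\{1,\ldots,n\}$, let $E_B$ be the tensor product over $1\leq i\leq n$ of $W_i$ for $i\in B$ and $V_i$ for $i\notin B$. Each map with index $i$ acts on the $i$th factor.

Let $H(\cM)$ be the space of all $\alpha\in V_0\otimes E_\emptyset$ and $\beta_B\in W_0\otimes E_B$ such that
\begin{gather}
(u_0+u_1+\cdots+u_n)\,\alpha=s_0\beta_\emptyset,\label{eqa}\\
s_0\beta_{\{i\}}=s_i\alpha,\qquad s_0\beta_B=0\quad\text{for }|B|\geq2,\label{eqb}\\
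(z_0+z_i)\,\beta_B=s_i\,\beta_{B\setminus i}\quad\text{for } i\in B.\label{eqc}
\end{gather}

\begin{lemma}\label{top}
If $\cM$ consists of models for $G_0,\ldots,G_n$, then $\Khtop(L)\cong H(\cM)$.
\end{lemma}
\begin{proof}
We compute $\Kh(L)$ from the tensor product of the models. Its summands are indexed by the set $J\subset\{0,\ldots,n\}$ of tangles smoothed as $\bullet$. If $J=\emptyset$, there are two circles, and $\Lambda$ has basis $1,x$. If $J\neq\emptyset$, there are $|J|$ circles, and every tube $x$ acts by zero. In that case, the degree one part of $\Lambda$ is spanned by the tubes $y_i$ for $i\in J$, with the single relation $\sum y_i=0$.

Normalize $\delta$ to be zero on the summand $J=\{0\}$, which is the grading of $\Khtop(L)$. By \eqref{delta}, an element of degree $j$ has $\delta=-j$ if $J=\emptyset$ or $0\in J$, and $\delta=-j-1$ otherwise. So $0$ is the highest grading of the complex, and $\Khtop(L)$ is the space of cycles in this grading. A chain in grading $0$ consists of $\alpha\otimes1$ for $J=\emptyset$, and $\beta_B\otimes1$ for $J=\{0\}\cup B$.

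The component of its boundary with $J=\emptyset$ is a multiple of $x$, and it vanishes when \eqref{eqa} holds. The components with $0\notin J\neq\emptyset$ come from merges, and they vanish when \eqref{eqb} holds. The component with $J=\{0\}\cup B$ is
$$z_0\beta_B\otimes y_0+\sum_{i\in B}\left(z_i\beta_B+s_i\beta_{B\setminus i}\right)\otimes y_i .$$
Since $y_0=\sum_{i\in B}y_i$, it vanishes when \eqref{eqc} holds.
\end{proof}

\begin{prop}\label{algebra}
For any such list of models, $H(\cM'')\cong H(\cM)$.
\end{prop}
\begin{proof}
Let $Z(\cM)$ be the space of solutions of \eqref{eqa} and \eqref{eqb} alone. Set
$$E=\bigoplus_BE_B=V_1'\otimes\cdots\otimes V_n',\qquad \beta=\sum_B\beta_B\in W_0\otimes E,\qquad U'=u_1'+\cdots+u_n'.$$
By Lemma \ref{series}, equations \eqref{eqa} and \eqref{eqb} together say that $(u_0+U')\alpha=s_0\beta$ in $V_0\otimes E$. Equation \eqref{eqc} says that
\begin{equation}\label{eqd}
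(z_0+z_i)\,s_i'\beta=s_i'u_i'\beta\qquad\text{for all } i\geq1 .
\end{equation}

We first show that $Z(\cM')\cong Z(\cM)$. Let $(\alpha',\beta')\in Z(\cM')$, and write $\alpha'=(\alpha,\beta)$ in $(V_0\oplus W_0)\otimes E$. The map $s_0'$ is the inclusion of $W_0$. So \eqref{eqb} for $\cM'$ says that every $s_i'\alpha$ vanishes, that is $\alpha\in V_0\otimes E_\emptyset$, and that
\begin{equation}\label{eqe}
\beta'_{\{i\}}=s_i'\beta,\qquad\beta'_B=0\quad\text{for }|B|\geq2 .
\end{equation}
The $V_0$--component of \eqref{eqa} for $\cM'$ is $(u_0+U')\alpha=s_0\beta$, and the $W_0$--component is
\begin{equation}\label{eqf}
\beta'_\emptyset=U'\beta .
\end{equation}
Thus, $(\alpha',\beta')\mapsto(\alpha,\beta)$ is an isomorphism from $Z(\cM')$ to $Z(\cM)$.

Applying this twice, we get $Z(\cM'')\cong Z(\cM)$, with
$$\beta''_\emptyset=U''\beta',\qquad \beta''_{\{i\}}=s_i''\beta',\qquad \beta''_B=0\quad\text{for }|B|\geq2.$$
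We now examine \eqref{eqc} for $\cM''$. For $|B|\geq3$, both sides vanish. For $B=\{i,j\}$, it reads $s_i''s_j''\beta'=0$, which holds by \eqref{eqe}. For $B=\{i\}$, it reads
$$(z_0+z_i)\,s_i''\beta'=s_i''U''\beta' .$$
We split this equation according to the summands of $\bigotimes_{j}(V_j'\oplus W_j)$. The component indexed by $\{i,j\}$ is
$$0=s_i'\beta'_{\{j\}}+s_j'\beta'_{\{i\}}=2\,s_i's_j'\beta ,$$
which always holds. The only other component that can be non-zero is indexed by $\{i\}$. By \eqref{eqe} and \eqref{eqf}, it is
$$(z_0+z_i)\,s_i'\beta=s_i'\beta'_\emptyset+\sum_{j\neq i}u_j'\beta'_{\{i\}}
=s_i'U'\beta+\sum_{j\neq i}u_j's_i'\beta=s_i'u_i'\beta ,$$
where the sums are over $j\geq1$. This is \eqref{eqd}. Hence, the isomorphism takes $H(\cM'')$ onto $H(\cM)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twist}]
The isomorphism follows from Lemmas \ref{series} and \ref{top} and Proposition \ref{algebra}. If $L$ is thin and $D(L)\geq0$, then $\Khtop(L)=0$ by \eqref{euler}, so $\Khtop(L'')=0$.
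\end{proof}

\section{Montesinos links}
Every rational tangle of slope $r\geq0$ is given by a positive network. We start from the network with no edges, and repeatedly add an edge in parallel ($r\mapsto r+1$) or in series ($r\mapsto r/(1+r)$). Then $q(G)$ is the denominator of $r$. There are no loops, and if $r<1$, no edge joins the terminals. Negative slopes are given by the mirror images.

Moving an integer from one entry of $t$ to another does not change $M(t)$. So $M(t)$ can always be written as $L(G_0,G_1,\ldots)$ with rational networks $G_i$. Let $q_i$ be the denominator of $t_i$, and set
$$w(t)=\tfrac12\left(\dim\Kh(M(t))-q_1\cdots q_n\,(t_1+\cdots+t_n)\right).$$
By \eqref{euler}, for any such diagram, $\dim\Khtop=w(t)$. Since $M(-t)$ is the mirror image of $M(t)$, we also have $\dim\Khbot=w(-t)$.

\begin{prop}\label{nonzero}
If $e\leq-2$, or if $e=-1$ and all $f_i\leq\frac12$, then $w(t)>0$.
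\end{prop}
\begin{proof}
Suppose $e\leq-2$. We use the argument for adequate diagrams from \cite{Khovanov}. Let $G_0$ consist of $|e|$ parallel negative edges, and let $G_i$ have slope $f_i$. Let $m$ be the number of vertices of the Tait graph. The state $A$ that consists of the negative edges has the least value of $h$, and it has $k=|e|+m-2$ circles.

Removing an edge from $A$ merges two circles, since $|e|\geq2$. So does adding a positive edge, since such an edge has an endpoint that is isolated in $A$. Therefore, the element of degree $k-1$ in $\Lambda$ is a cycle, and it is not a boundary. By \eqref{delta}, it has $\delta=-(m-3)/2$. This is the grading of the spanning trees that contain a negative edge, so $\Khtop\neq0$.

Next, suppose $e=-1$ and all $f_i<\frac12$. Let $G_0$ be a single negative edge, so that $V_0=W_0=\F$, $s_0=1$ and $u_0=z_0=0$. The tangle of slope $f_i$ is obtained by adding a full twist to the tangle of slope $f_i/(1-2f_i)$, whose model has $V\neq0$. By Lemma \ref{series}, its model contains a vector $v_i\neq0$ with $s_iv_i=s_iu_iv_i=0$, namely any non-zero vector of $V\subset V''$. Then
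$$\alpha=v_1\otimes\cdots\otimes v_n,\qquad \beta_\emptyset=(u_1+\cdots+u_n)\alpha,\qquad \beta_B=0\quad\text{for }B\neq\emptyset$$
is a non-zero solution of \eqref{eqa}--\eqref{eqc}.

In the remaining case, some $f_k=\frac12$. We write $M(t)$ as the closure of the sum of $-\frac12$ and the $f_i$ with $i\neq k$. Each of these tangles is obtained by adding a full twist to a rational network or to $\bullet$, and for $-\frac12$ it is $\bullet$. By Proposition \ref{algebra}, it is enough to show that $H(\cM)\neq0$ when $V_0=0$ and $W_0=\F$.

Equations \eqref{eqa} and \eqref{eqb} are then empty. Equation \eqref{eqc} is solved by any tensor product of vectors in the kernels of the maps $s_i+z_i\colon V_i\oplus W_i\to W_i$. These kernels are non-zero, because $z_i$ is nilpotent and $V_i\oplus W_i\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{montesinos}]
The two diagonals of $\Kh(M(t))$ have dimensions $w(t)$ and $w(-t)$. So it suffices to show that $w(t)=0$ if and only if $t\in\cP$. We use induction on the sum of the denominators.

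If $e\geq0$ and $\sum t_i=0$, then $M(t)$ is a two-component unlink, and $w(t)=1$. If condition (1) or (2) of Definition \ref{Pdef} holds, then $M(t)$ is quasi-alternating \cite{CO, QCQ}, and hence thin \cite{MO}. Since $\sum t_i>0$, we get $w(t)=0$. In the two cases of Proposition \ref{nonzero}, we have $w(t)>0$ and $t\notin\cP$.

Otherwise $e=-1$, some $f_k>\frac12$, and $f_k+f_i\leq1$ for all $i\neq k$. Then $t^\flat_k<0$, and $t^\flat_i\geq0$ for $i\neq k$. Adding a full twist to these tangles gives the slopes $f_k-1$ and $f_i$, whose sum closes to $M(t)$. By Theorem \ref{twist}, $w(t)=w(t^\flat)$, and the induction hypothesis applies to $t^\flat$.
\end{proof}

\subsection{Pretzel links}
The following corollary decides the pretzel links with one negative strand that were left open in \cite[Theorem 3.2]{CK}. For $n=2$, it follows from \cite{Manion}.

\begin{corollary}
Let $n\geq2$ and $p_i,q\geq2$. The pretzel link $P(p_1,\ldots,p_n,-q)$ is thin if and only if $q>\min p_i$, or $q=\min p_i$ and $q$ is odd.
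\end{corollary}
\begin{proof}
Let $t=(1/p_1,\ldots,1/p_n,-1/q)$. For $-t$ we have $e=-n\leq-2$, so $-t\notin\cP$. If $q>\min p_i$, then condition (2) holds for $t$.

Otherwise, each application of (3) subtracts $2$ from $q$ and from every $p_i$, until $q$ is $1$ or $2$. If $q=1$ and some $p_i=1$, then (1) holds. In every other case, $e=-1$ and all $f_i\leq\frac12$.
\end{proof}

\section{Arborescent links}\label{sums}
We now let the summands be arbitrary $2$--tangles. Let $L(T_1,\ldots,T_n)$ be the closure of $T_1+\cdots+T_n$. We denote a rational tangle by its slope. Following \cite{KWZ}, $L$ is an \emph{A--link} if $\dim\Kh(L)=\det(L)$. Thin links are A--links, and the converse holds when $\Kh(L)$ lies on two adjacent diagonals.

A \emph{marked slope} is a symbol $r$ or $r^*$, with $r\in\Q\cup\{\infty\}$. For a tangle $T$, we define a set $\cN(T)$ of marked slopes. It contains $r$ when $L(T,-r)$ is not an A--link. Let $I(T)$ be the closure of the set of these $r$ in the circle of slopes. We put $r^*$ in $\cN(T)$ when every nearby slope other than $r$ lies in $\cN(T)$, or when the Khovanov multicurve of $T$ has a special component of slope $r$. We need only the following facts. They restate the A--link gluing theorem of \cite{KWZ}, and the description of A--link fillings given there.

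\begin{theorem}[\cite{KWZ}]\label{KWZ}\
\begin{enumerate}
\item $L(T,X)$ is an A--link if and only if $\cN(T)\cap-\cN(X)=\emptyset$.
\item Either $\cN(T)$ contains every marked slope, or it omits a single unstarred slope, or $I(T)$ is a point or a proper closed arc with rational endpoints. In the last case, $\cN(T)$ contains both marks at each interior point of $I(T)$, at least one mark at each endpoint, and nothing else.
\item For the rational tangle $r$, $\cN(r)=\{r\}$. Twisting the ends of $T$ acts on $\cN(T)$ by the corresponding element of $PSL_2(\mathbb Z)$.
\end{enumerate}
\end{theorem}

We call $T$ \emph{bounded} if $\infty\notin I(T)$. Its \emph{lower ends} are the one or two elements of $\cN(T)$ with least slope. A bounded tangle has a finite Conway fraction $F(T)$, determined by $\det L(T,-F(T))=0$. This fraction lies in $\cN(T)$, and it is additive under sums. We call a closed sum of bounded tangles \emph{positive} if it is an A--link and $\sum F(T_i)>0$.

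We define a set $\cP^*$ of tuples of finite marked slopes, as follows. Let $\kappa$ be the number of starred integer entries of $t$.
\begin{itemize}
\item If $\kappa\geq1$, then $t\in\cP^*$ exactly when $e\geq\kappa-1$.
\item If $\kappa=0$, we use Definition \ref{Pdef} with $\cP^*$ in place of $\cP$, carrying the stars along from $t$ to $t^\flat$. We also admit $t$ if $e=-1$, and $f_i=f_j=\frac12$ for some starred entry $t_i$ and some unstarred entry $t_j$.
\end{itemize}

\begin{theorem}\label{sumtheorem}
Let $T_1,\ldots,T_n$ be bounded tangles. Then $L(T_1,\ldots,T_n)$ is positive if and only if every tuple $(t_1,\ldots,t_n)$, with $t_i$ a lower end of $T_i$, lies in $\cP^*$. It is an A--link if and only if this holds for the $T_i$ or for their mirror images.
\end{theorem}

\begin{lemma}\label{ends}
A sum of bounded tangles is bounded. Let $T$ and $X$ be bounded, with lower ends of slopes $r$ and $r'$. Then $L(T,X)$ is positive if and only if either $r+r'>0$, or $r+r'=0$ and no lower end of $T$ is the negative of a lower end of $X$.
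\end{lemma}
\begin{proof}
We claim that
$$I(T+X)\subset I(T)+I(X)+[-2,2].$$
The filling of slope $\infty$ is a connected sum of A--links, so we only need to consider finite slopes $\rho$. If $T$ and $X$ are rational and $\rho$ lies outside this interval, then $L(T,X,-\rho)$ is a non-split alternating link. If only $X$ is rational, apply Theorem \ref{KWZ}(1) to $T$ and $X+(-\rho)$, using the previous case. The general case follows from this one in the same way.

For the second statement, Theorem \ref{KWZ} says that the intervals $I(T)$ and $-I(X)$ of an A--link meet at most in an endpoint, with different marks. Their order is given by the sign of $F(T)+F(X)$.
\end{proof}

Every finite marked slope is the only lower end of some bounded tangle. To see this for starred slopes, let $\theta=\frac12+(-\frac13)$. By Theorem \ref{montesinos}, $L(\theta,-r)$ fails to be thin exactly for $0<r\leq\frac12$. So $I(\theta)=[0,\frac12]$, and the only lower end of $\theta$ is $0^*$. By twisting the ends of $\theta$, we can move this lower end to any $r^*$, and we can make the arc as short as we like.

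\begin{proof}[Proof of Theorem \ref{sumtheorem}]
We apply Lemma \ref{ends} to each summand and the sum of the others. It shows that positivity depends only on the lower ends, and can be tested one lower end at a time. So it makes sense to call a marked tuple $t$ positive, and we must show that this happens exactly when $t\in\cP^*$. For unstarred tuples, this was shown in the proof of Theorem \ref{montesinos}.

Lemma \ref{ends} has two further consequences. First, strictly increasing a slope preserves positivity, whatever the marks. Second, suppose we erase the stars and let the formerly starred entries vary slightly. If all the resulting tuples are positive, or none of them is, then the same is true of $t$. In this situation we call $t$ \emph{stable}.

Suppose $\kappa\geq1$. We represent each starred integer by $\theta$ plus that integer. This gives a longer tuple with no starred integers, in which $e$ is replaced by $e-\kappa$, and which has fractional parts $\frac12$ and $\frac23$. That tuple is stable, and it is positive exactly when $e-\kappa\geq-1$.

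From now on $\kappa=0$. If $e\neq-1$, or if some $f_i+f_j>1$ with $i\neq j$, then $t$ is stable, and the claim follows. So assume that $e=-1$ and all $f_i+f_j\leq1$.

Suppose first that all $f_i\leq\frac12$. If at most one $f_k$ equals $\frac12$, then $t$ is stable and not positive. Indeed, when $f_k$ is slightly above $\frac12$, the entry $t_k^\flat$ is very negative, while the other entries of $t^\flat$ stay bounded. If no entry with fractional part $\frac12$ is starred, then again $t$ is stable and not positive.

If one such entry is starred and another is not, then $t$ is positive. This follows from Lemma \ref{ends} when the other entries are integers, and in general by increasing them.

If there are two or more such entries and all are starred, we show by induction on their number that $t$ is not positive. Choose one of them, say $r^*$, and let $X$ be the sum of the tangles for the other entries. Replacing $r^*$ by $r$ gives a positive tuple. Replacing it by a slightly smaller slope does not, by induction. So by Lemma \ref{ends}, the only lower end of $X$ is $(-r)^*$, and $t$ is not positive.

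Finally, suppose $f_k>\frac12$. We show that $t$ is positive if and only if $t^\flat$ is. Let $r^*$ be a starred entry of $t^\flat$; then $r\neq0$. Choose $\varphi\in PSL_2(\mathbb Z)$ taking the Farey triangle $(-1,0,\infty)$ to $(r_-,r,r_+)$, where $r_-<r<r_+$ are the Farey parents of $r$. We represent $r^*$ by $\tau=\varphi(\theta)$.

The two smoothings of a crossing in the summand $\frac12$ of $\theta$ give the tangles $-\frac13$ and $\frac23$. So the complex of $\tau$ is a mapping cone of the models of $\varphi(-\frac13)$ and $\varphi(\frac23)$, and both of these slopes have the sign of $r$. Their determinants add, so the closure $L(\tau)$ is quasi-alternating at this crossing. It is therefore thin, and its homology is the direct sum of the homologies of the two smoothings. Hence, the two models sit at the same levels in the cone, and $\tau$ has a model with the sign of $r$.

We represent the unstarred entries of $t^\flat$ by rational networks, and obtain a list of models $\cM$. The complex of the closed sum is filtered by complexes of links $L(G_0,G_1,\ldots)$, at matching levels. So its homology lies on two adjacent diagonals, whose dimensions differ by a positive multiple of $\sum F$, as in \eqref{euler}. The proof of Lemma \ref{top} identifies the upper diagonal with $H(\cM)$. Thus, $t^\flat$ is positive exactly when $H(\cM)=0$.

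By Theorem \ref{KWZ}(3), adding a full twist to each tangle gives tangles that represent $t$, up to moving integers between entries. So $t$ is positive exactly when $H(\cM'')=0$. Proposition \ref{algebra} and induction on the denominators complete the proof.
\end{proof}

Arborescent tangles are built from rational tangles by taking sums and twisting ends. Arborescent links are their closures.

\begin{corollary}\label{arborescent}
For any tangles $T$ and $X$, the set $\cN(T+X)$ is determined by $\cN(T)$ and $\cN(X)$ through Theorem \ref{sumtheorem}. This determines $\cN$ recursively for every arborescent tangle. The arborescent link $L(T,X)$ is thin if and only if $\cN(T)\cap-\cN(X)=\emptyset$.
\end{corollary}
\begin{proof}
For a marked slope $\zeta$, its \emph{test tangles} are the rational tangle if $\zeta$ is unstarred. If $\zeta$ is starred, they are the twisted copies of $\theta$ and of its mirror image that have $\zeta$ as an end. By Theorem \ref{KWZ}, $\zeta\in\cN(Y)$ if and only if $L(Y,\tau)$ fails to be an A--link for every test tangle $\tau$ of $-\zeta$. For finite $\zeta$, bounded test tangles suffice. So it is enough to decide which closed sums are A--links, given the sets $\cN$ of their summands.

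We use induction on the number of unbounded summands. If there are none, Theorem \ref{sumtheorem} applies. The filling of slope $\infty$ of a sum is the connected sum of the corresponding fillings of the summands. So if two summands have $\infty\in\cN$, the closed sum is not an A--link.

Otherwise, choose an unbounded summand $T_1$, taking the one with $\infty\in\cN(T_1)$ if it exists. Let $Y$ be the sum of the others. Then $\infty\notin\cN(Y)$, so by Theorem \ref{KWZ}(2), the set $\cN(Y)$ is determined by its finite marked slopes. These are determined by closed sums with fewer unbounded summands. Now apply Theorem \ref{KWZ}(1) to $T_1$ and $Y$.

It remains to see that an arborescent A--link is thin. We use the thin gluing theorem of \cite{KWZ}. It shows that an A--link $L(T,X)$ is thin, provided that all A--link fillings of $T$ and $X$ are thin, and $T$ has an interval of such fillings. We induct on the number of rational tangles in the link, taking $T$ to be a sum of two of them. The fillings of $T$ are Montesinos links or connected sums of two-bridge links, so they satisfy both conditions. The fillings of $X$ are arborescent links with fewer rational tangles.
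\end{proof}

\section{Thin links that are not quasi-alternating}\label{nonqa}
Issa \cite{Issa} showed that $M(t)$ is quasi-alternating if and only if $t$ or $-t$ satisfies condition (1) or (2) of Definition \ref{Pdef}. Therefore, up to mirror image, the thin Montesinos links that are not quasi-alternating are exactly those that satisfy condition (3). The next corollary gives explicit families.

\begin{corollary}\label{open}
Let $j\geq2$ be even, and let $\lambda,\mu_1,\ldots,\mu_n$ be rational numbers with $j<\lambda\leq\min\mu_i$. If
$$\sum_{i=1}^n\left\lfloor\frac{1}{\mu_i-j}\right\rfloor>\frac{1}{\lambda-j},$$
then $M(-1/\lambda,1/\mu_1,\ldots,1/\mu_n)$ is thin and not quasi-alternating.
\end{corollary}
\begin{proof}
Passing from $t$ to $t^\flat$ subtracts $2$ from $\lambda$ and from every $\mu_i$. After $j/2$ steps, the inequality gives condition (1).
\end{proof}

For instance, the corollary applies whenever $\frac52<\lambda<\min\mu_i$ and $\mu_1,\mu_2<3$. For every $n\geq2$, this is a non-empty open set of slopes. Greene's knot $11n_{50}$ \cite{Greene} lies on its boundary.

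The table below shows the recursion for several links, none of which is quasi-alternating. In each row $-t\notin\cP$, since its value of $e$ is $-2$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|c|}
\hline
Name & $t\to t^\flat\to\cdots$ & Thin\\
\hline
$9_{42}$ & $(-\frac12,\frac13,\frac25)$ & no\\
\hline
$10_{145}$ & $(-\frac23,\frac13,\frac25)$ & no\\
\hline
$9_{46}$ & $(-\frac13,\frac13,\frac13)\to(-1,1,1)$ & yes\\
\hline
$10_{140}$ & $(-\frac13,\frac13,\frac14)\to(-1,1,\frac12)$ & yes\\
\hline
$11n_{50}$ & $(-\frac25,\frac25,\frac13)\to(-2,2,1)$ & yes\\
\hline
 & $(-\frac38,\frac13,\frac13)\to(-\frac32,1,1)$ & yes\\
\hline
 & $(-\frac25,\frac13,\frac13)\to(-2,1,1)$ & no\\
\hline
 & $(-\frac3{10},\frac3{10},\frac15)\to(-\frac34,\frac34,\frac13)$ & yes\\
\hline
 & $(-\frac3{10},\frac3{10},\frac16)\to(-\frac34,\frac34,\frac14)\to(\frac12,-\frac12,\frac12)$ & no\\
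\hline
\end{tabular}
\end{center}

\end{document}
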